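\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\def\n{{\bf n}}
\def\m{{\bf m}}
\def\j{{\bf j}}
\def\k{{\bf k}}
\def\x{{\bf x}}
\def\z{{\bf z}}
\def\al{\alpha}
\def\cA{{\cal A}}
\def\cL{{\cal L}}
\def\cU{{\cal U}}
\def\cV{{\cal V}}
\def\la{\langle}
\def\ra{\rangle}

\title{Full Biorthogonality for Some Multivariable\\ Askey--Wilson and $q$-Racah Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2004 Gasper and Rahman found $q$-analogues $P_\n$, $\bar P_\n$ of two of Tratnik's four families of multivariable Wilson polynomials, and showed that $P_\n$ is orthogonal to $\bar P_\m$ when the total degrees differ. They left open the $q$-analogues of Tratnik's other three relations, and also the extension of a 2-variable biorthogonality of $q$-Racah type to more variables. We solve both problems. For their weight function we find the missing families $Q_\n$, $\bar Q_\n$ and prove that
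\[
\la P_\n Q_\m\ra=\nu_\n\prod_i\delta_{n_i,m_i},
\]
with $\nu_\n$ in closed form, together with the other two missing relations. This is one case of a biorthogonality for weights made of two Askey--Roy weights joined by a chain of Askey--Wilson kernels. Its discrete form extends the 2-variable relation to a simplex of any dimension. Another case gives explicit dual bases of Appell type for the multivariable Askey--Wilson and $q$-Racah polynomials.
\end{abstract}

\section{Introduction}

The Askey--Wilson polynomials [3]
\[
p_n(z;a,b,c,d)=a^{-n}(ab,ac,ad)_n\;{}_4\phi_3\left[\begin{matrix}q^{-n},\,abcdq^{n-1},\,az,\,a/z\\ ab,\,ac,\,ad\end{matrix};q\right]
\tag{1.1}
\]
are orthogonal on the unit circle with respect to the integrand of
\[
\int\frac{(z^{\pm2})_\infty\,d^*z}{(az^\pm,bz^\pm,cz^\pm,dz^\pm)_\infty}
=\frac{2(abcd)_\infty}{(q,ab,ac,ad,bc,bd,cd)_\infty},
\tag{1.2}
\]
where $|a|,|b|,|c|,|d|<1$. Here $0<q<1$, the notation is that of [4] with the base $q$ omitted, and $d^*z$ is normalized Haar measure. A sign $\pm$ indicates a product, so that $(az^\pm)_n=(az,a/z)_n$. The generating function of Ismail and Wilson [9] gives a second form,
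\[
\hat p_n(z;a,b;c,d):=\frac{p_n(z;a,b,c,d)}{(q,ab,cd)_n}
=\sum_{i=0}^n\frac{(az,bz)_i\,(c/z,d/z)_{n-i}}{(q,ab)_i\,(q,cd)_{n-i}}\,z^{n-2i}.
\tag{1.3}
\]
Tratnik [15] extended the $q\to1$ limits of (1.1) and (1.3) to several variables and obtained four families $P,\bar P,Q,\bar Q$. The pairs $P,Q$ and $\bar P,\bar Q$ are biorthogonal in all indices, while the pairs $P,\bar P$ and $Q,\bar Q$ are orthogonal when the total degrees differ; see [5, (1.6)--(1.14)].

Gasper and Rahman [5] found a $q$-analogue of one of these four relations. For a multi-index $\n=(n_1,\dots,n_r)$ write $N$ for its sum and $N_{<i}$, $N_{\ge i}$, etc., for its partial sums, and similarly for other letters. Let $\vartheta(z)=(z,q/z)_\infty$,
\[
Z=\prod_{i=1}^r z_i,\quad A=\prod_{i=1}^r a_i,\quad B=\prod_{i=1}^r b_i,\quad \al_i=a_ib_i,\quad \beta_{i+1}=\frac{\beta_i}{a_ib_{i+1}},
\]
and
\[
\rho=\frac1{(A/Z,BZ)_\infty\,\vartheta(\beta_1b_1Z/B)}\prod_{i=1}^r\frac{\vartheta(\beta_iz_i)}{(a_iz_i,b_i/z_i)_\infty}.
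\tag{1.4}
\]
Their weight on the torus is $\rho\,(Z^{\pm2})_\infty/(cZ^\pm,dZ^\pm)_\infty$. We write $\la f\ra$ for the mean of $f$, that is, its weighted integral divided by the total weight. With
\[
\omega_{\n,\j}=\prod_{i=1}^r\frac{(q^{-n_i},a_iz_i)_{j_i}}{(q,\al_i)_{j_i}}\prod_{h>i}\Big(\frac{z_hq^{-n_h}}{b_h}\Big)^{j_i},
\tag{1.5}
\]
their first family is a constant multiple of
\[
P_\n=\sum_\j\frac{(ABcdq^{N-1},A/Z)_J}{(Ac,Ad)_J}\,q^J\omega_{\n,\j}.
\tag{1.6}
\]
The family $\bar P_\n$ arises from it by $z_i\to1/z_i$, $a_i\leftrightarrow b_i$ and reversal of the order of the subscripts. They proved that $\la P_\n\bar P_\m\ra=0$ for $N\ne M$. They also noted that this mean does not vanish in general when $N=M$, $\n\ne\m$, and that their method did not seem to give the relations involving $Q$ and $\bar Q$.

We shall show that the missing family is
\[
Q_\n=\frac{(c/Z,d/Z)_N}{(cd)_N}Z^N\sum_\j\frac{(q^{1-N}/cd,\,BZ)_J}{(q^{1-N}Z/c,\,q^{1-N}Z/d)_J}\,q^J\omega_{\n,\j},
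\tag{1.7}
\]
and that
\[
\begin{gathered}
\la P_\n Q_\m\ra=\frac{1-ABcd/q}{1-ABcdq^{2N-1}}\,\frac{(Bc,Bd)_N}{(ABcd/q)_N}\,\eta_\n\,\delta_{\n,\m},\\
\eta_\n=B^{-N}\prod_{i=1}^r\frac{(q)_{n_i}}{(\al_i)_{n_i}}\,\al_i^{N_{\ge i}}.
\end{gathered}
\tag{1.8}
\]
The relations for $\bar P,\bar Q$ and for $Q,\bar Q$ hold as well. Under the scaling used in [5], $(1-q)^{-3N}(cd)_N\prod_i(\al_i)_{n_i}Q_\n$ tends termwise to Tratnik's $Q_\n$ as $q\to1$.

The second result of [5] is a biorthogonality on the triangle $x+y\le T$. Put $\sigma=ABA'B't^2$. After renaming the parameters so that $AA't=q^{-T}$, its weight is
\[
\begin{aligned}
w_T(x,y)={}&\frac{(t^2,AB't,BA't)_T}{(\sigma,tA/A',tA'/A)_T}\,
\frac{1-A^2q^{2x}}{1-A^2}\,\frac{1-A'^2q^{2y}}{1-A'^2}\,
\frac{(A^2,AB)_x(A'^2,A'B')_y}{(q,qA/B)_x(q,qA'/B')_y}\\
&\times\frac{(tA/A')_{x-y}\,(q^{-T})_{x+y}}{(qA/tA')_{x-y}\,(qAA'/t)_{x+y}}\Big(\frac q\sigma\Big)^x(A'B')^{x-y}.
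\end{aligned}
\tag{1.9}
\]
Gasper and Rahman expected an extension to more variables but did not find one. We obtain such an extension and (1.8) from a single construction, which we now describe.

An {\it arm} of length $r$ consists of a weight $\rho$ in $r$ variables, a distinguished variable $Z$ called its {\it end}, parameters $A,B,\al_1,\dots,\al_r$ with $AB=\al_1\cdots\al_r$, and two families of Laurent polynomials $u_\j,v_\k$. The {\it Askey--Roy arm} has the weight (1.4), the end $Z=z_1\cdots z_r$, and
\[
\begin{aligned}
u_\j&=(A/Z)_J\prod_i(a_iz_i)_{j_i}\prod_{h>i}(z_h/b_h)^{j_i},\\
v_\k&=(BZ)_K\prod_i(b_i/z_i)_{k_i}\prod_{h<i}(a_hz_h)^{-k_i}.
\end{aligned}
\tag{1.10}
\]
An arm can be {\it prolonged} by a new variable $Y$ and a new parameter $\tau$. The prolonged arm has the end $Y$, the weight $\rho\,(Z^{\pm2})_\infty/(\tau Y^\pm Z^\pm)_\infty$, the parameters $A\tau,B\tau,\al_1,\dots,\al_r,\al_{r+1}=\tau^2$, and the families
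\[
u_{(\j,s)}=u_\j\,\pi_s(Aq^J;\tau^2q^s),\qquad v_{(\k,l)}=v_\k\,(ABq^K)^{-l}\pi_l(Bq^K;q),
\tag{1.11}
\]
where
\[
\pi_s(a;\xi)=\sum_{m=0}^s\frac{(q^{-s})_m}{(q)_m}\,\xi^m(aZ^\pm)_m(a\tau q^mY^\pm)_{s-m}.
\tag{1.12}
\]
Our arms are the Askey--Roy arms, prolonged any number of times.

Take two arms, of lengths $r$ and $r'$, and put primes on everything that belongs to the second. From now on $\la f\ra$ is the mean over the torus of dimension $p=r+r'$ for the weight
\[
w=\rho\,\rho'\,\frac{(Z^{\pm2},Z'^{\pm2})_\infty}{(tZ^\pm Z'^\pm)_\infty}.
\tag{1.13}
\]
The second arm may be empty. This means that $r'=0$, $u'=v'=1$, $A'B'=1$, $Z'=B'$, and the factor $\rho'(Z'^{\pm2})_\infty$ is dropped. With $c=A't$, $d=B't$ we then recover the weight of [5] from an Askey--Roy first arm.

All parameters are nonzero. In integrals we assume that the parameters $a_i,b_i,\tau,t$ (and $c,d$ when $r'=0$) have modulus less than 1. In each factor (1.4) we also assume that $|\beta_1b_1/B|$ is not an integer power of $q$ and that $\vartheta(b_i\beta_i)\ne0$ for $i\ge2$.

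Let $L=N+N'$ and
\[
\varphi_{\n,\j}=\prod_i\frac{(q^{-n_i})_{j_i}}{(q,\al_i)_{j_i}}\,q^{-j_iN_{>i}},\qquad
\psi_{\n,\k}=\prod_i\frac{(\al_iq^{n_i})_{k_i}}{(q,\al_i)_{k_i}}\prod_{h<i}(\al_hq^{n_h})^{k_i}.
\tag{1.14}
\]
The first family is
\[
P_{\n,\n'}=\sum_{\j,\j'}\frac{(\sigma q^{L-1})_{J+J'}\,q^{J+J'}}{(AA't)_{J+J'}(AB'tq^{N'})_J(BA'tq^N)_{J'}}\,\varphi_{\n,\j}\varphi'_{\n',\j'}\,u_\j u'_{\j'}.
\tag{1.15}
\]
For the second we need
\[
S_{m,m'}=\frac{(tZ'/Z)_m(tZ/Z')_{m'}(t/ZZ')_{m+m'}}{(t^2)_{m+m'}}\,Z^mZ'^{m'}
\tag{1.16}
\]
and
\[
R_{m,m'}(b,e;b',e')=\sum_{i=0}^m\sum_{i'=0}^{m'}\frac{(bZ,eZ)_i(b'Z',e'Z')_{i'}}{(q,be)_i(q,b'e')_{i'}}\,
\frac{Z^{-i}Z'^{-i'}S_{m-i,m'-i'}}{(q)_{m-i}(q)_{m'-i'}}.
\tag{1.17}
\]
With $\lambda_{\n,\k}=(-B)^{-K}q^{-\binom K2}(q)_{N-K}\,\psi_{\n,\k}$ we set
\[
Q_{\n,\n'}=\sum_{K\le N,\;K'\le N'}\lambda_{\n,\k}\lambda'_{\n',\k'}\,v_\k v'_{\k'}\,
R_{N-K,N'-K'}\Big(Bq^K,\frac{q^{-N}}B;B'q^{K'},\frac{q^{-N'}}{B'}\Big),
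\tag{1.18}
\]
the sum being over $\k$ and $\k'$. A bar denotes the effect of interchanging $u\leftrightarrow v$ and $A\leftrightarrow B$ in both arms and reversing the order of the subscripts in the coefficients.

Our main result, proved in sections 2--4, is that {\it for any two arms
\[
\begin{aligned}
\la P_{\n,\n'}Q_{\m,\m'}\ra&=\nu_{\n,\n'}\,\delta_{\n,\m}\delta_{\n',\m'},\\
\la \bar P_{\n,\n'}\bar Q_{\m,\m'}\ra&=\bar\nu_{\n,\n'}\,\delta_{\n,\m}\delta_{\n',\m'},
\end{aligned}
\tag{1.19}
\]
and
\[
\la P_{\n,\n'}\bar P_{\m,\m'}\ra=\la Q_{\n,\n'}\bar Q_{\m,\m'}\ra=0\quad\text{if }N+N'\ne M+M',
\tag{1.20}
\]
where
\[
\nu_{\n,\n'}=\frac{1-\sigma/q}{1-\sigma q^{2L-1}}\,\frac{(BB't)_L(BA't)_N(AB't)_{N'}}{(\sigma/q)_L}\,\eta_\n\eta'_{\n'}.
\tag{1.21}
\]}

In section 5 we show that if neither arm has been prolonged, then (1.18) reduces to the $p$-fold series
\[
Q_{\n,\n'}=S_{N,N'}\sum_{\j,\j'}\frac{(q^{1-L}/t^2)_{J+J'}(BZ)_J(B'Z')_{J'}\,q^{J+J'}\,\omega_{\n,\j}\,\omega'_{\n',\j'}}
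{(q^{1-L}ZZ'/t)_{J+J'}(q^{1-N}Z/tZ')_J(q^{1-N'}Z'/tZ)_{J'}}.
\tag{1.22}
\]
Here, as in (1.7), the denominators that depend on the variables cancel against the factor in front. For $r'=0$, (1.15) and (1.22) are (1.6) and (1.7), so (1.19) and (1.20) contain $q$-analogues of all four of Tratnik's relations.

At the other extreme, both arms may be prolongations of arms of length 1. Then (1.13) is the multivariable Askey--Wilson weight of [6]. In this case $P_{\n,\n'}$ and $Q_{\n,\n'}$ are polynomials of total degree $L$ in the $p$ cosine variables, and they form dual bases of the orthogonal polynomials of that degree, as Appell's two families [1] do on the triangle.

For the discrete case we attach lattice variables $\x=(x_1,\dots,x_r)$ and a weight $\mu(\x)$ to each arm, in such a way that its end is $Z=q^{-X}/A$. For an Askey--Roy arm we put
\[
z_i=\frac{q^{-x_i}}{a_i},\qquad \mu(\x)=\frac{(q)_X}{(AB)_X}\prod_{i=1}^r\frac{(\al_i)_{x_i}}{(q)_{x_i}}\,\al_i^{X_{<i}}.
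\tag{1.23}
\]
On prolongation we put $Y=q^{-X-x_{r+1}}/A\tau$ and multiply $\mu(\x)$ by $\varrho(X;A,B,\tau Y,\tau/Y)$, where, for $ac=q^{-n}$,
\[
\varrho(x;a,b,c,d)=\frac{(aq/b,aq/d)_n}{(a^2q,q/bd)_n}\,\frac{1-a^2q^{2x}}{1-a^2}\,
\frac{(a^2,ab,ac,ad)_x}{(q,aq/b,aq/c,aq/d)_x}\Big(\frac q{abcd}\Big)^x
\tag{1.24}
\]
is the $q$-Racah weight. For the empty arm $X'=0$ and $\mu'=1$. In section 6 we prove that {\it if $AA't=q^{-T}$, the parameters are otherwise generic, and $N+N',\,M+M'\le T$, then
\[
\sum_{X+X'\le T}w_T(X,X')\,\mu(\x)\mu'(\x')\,P_{\n,\n'}Q_{\m,\m'}=\nu_{\n,\n'}\,\delta_{\n,\m}\delta_{\n',\m'},
\tag{1.25}
\]
the sum being over $\x$ and $\x'$. The other three relations in $(1.19)$ and $(1.20)$ hold for this sum too.}

For $r=r'=1$ the functions $P$ and $Q$ in (1.25) are $G_{m,n}$ and a multiple of $F_{m,n}$ of [5, (1.24)]. For two Askey--Roy arms they are $p$-fold basic hypergeometric series. For prolonged arms of initial length 1 they are polynomials on $p$ $q$-quadratic lattices, and the weight is the multivariable $q$-Racah weight of [7]. Thus the 2-variable relation extends to $p$ variables in both senses.

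The series (1.15) and (1.17) are modelled on those in [5], and the integration over an Askey--Roy arm in section 2 is the one carried out there. We do not use the biorthogonality relations of [5]. Discrete systems with $q=1$ were given by Rahman [11], Gustafson [8] and Tratnik [16], and monic bivariate Racah polynomials were obtained from recurrence relations in [14]. For multivariable $q$-Hahn polynomials, and for biorthogonal functions attached to the root system $A_n$, see Rosengren [12, 13].

\section{Calculation of the moments}

Let $\cA_z^{a,b,c,d}f$ be the mean of a polynomial $f$ in $z+1/z$ for the weight in (1.2). It is symmetric in the four parameters, and (1.2) gives
\[
\cA_z^{a,b,c,d}\big[(az^\pm)_jf\big]=\frac{(ab,ac,ad)_j}{(abcd)_j}\,\cA_z^{aq^j,b,c,d}f.
\tag{2.1}
\]
The case $f=1$ shows that the mean of any polynomial is a rational function of the parameters. This defines $\cA$ whenever $abcd\ne1,q^{-1},\dots$, and identities proved for small parameters remain true by continuation.

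On polynomials in $Z+1/Z$ and $Z'+1/Z'$ define
\[
\cL^{A,B;A',B'}=\cA_Z^{A,B,A't,B't}\,\cA_{Z'}^{A',B',tZ,t/Z}.
\tag{2.2}
\]
By two applications of (1.2), this is the mean for the weight (1.13) with two arms of length 1, and the total weight is
\[
\frac{4(\sigma)_\infty}{(q,q,t^2,AB,A'B',AA't,AB't,BA't,BB't)_\infty}.
\tag{2.3}
\]
Shifting the parameters in (2.3) we find that
\[
\begin{aligned}
&\cL^{A,B;A',B'}\big[(AZ^\pm)_J(BZ^\pm)_K(A'Z'^\pm)_{J'}(B'Z'^\pm)_{K'}f\big]\\
&\qquad=(AB)_{J+K}(A'B')_{J'+K'}\,\Gamma_{J,K,J',K'}\,\cL^{Aq^J,Bq^K;A'q^{J'},B'q^{K'}}f,
\end{aligned}
\tag{2.4}
\]
where
\[
\Gamma_{J,K,J',K'}=\frac{(AA't)_{J+J'}(AB't)_{J+K'}(BA't)_{K+J'}(BB't)_{K+K'}}{(\sigma)_{J+K+J'+K'}}.
\tag{2.5}
\]
If $A'B'=1$ then, by (2.1), the inner functional in (2.2) is evaluation at $Z'=B'$. So (2.2) also covers the empty arm.

We need two properties of an arm. The first is that integration with the end $Z$ held fixed gives
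\[
\int\rho\,u_\j v_\k=\frac\kappa{(AZ^\pm,BZ^\pm)_\infty}\,\frac{g_{\j,\k}}{(AB)_{J+K}}(AZ^\pm)_J(BZ^\pm)_K,
\tag{2.6}
\]
where $\kappa\ne0$ is a constant and
\[
g_{\j,\k}=\prod_i(\al_i)_{j_i+k_i}\,q^{j_iK_{>i}}.
\]
The second is that
\[
(Aq^JZ^\pm)_1u_\j\in{\rm span}\{u_\m:M=J+1\},\qquad
(Bq^KZ^\pm)_1v_\k\in{\rm span}\{v_\m:M=K+1\}.
\tag{2.7}
\]

Consider first an Askey--Roy arm. For $r=1$, (2.6) is trivial with $\kappa=1$. Let $r\ge2$ and put $\Delta(z;a,b,\beta)=\vartheta(\beta z)/(az,b/z)_\infty$. Since $\beta_1=a_1b_2\beta_2$, the Askey--Roy integral [2], [4, (4.11.1)] states that, for fixed $y=z_1z_2$,
\[
\int\Delta(z_1;a_1,b_1,\beta_1)\Delta(z_2;a_2,b_2,\beta_2)\,d^*z_2
=\frac{(\al_1\al_2)_\infty\vartheta(b_2\beta_2)}{(q,\al_1,\al_2)_\infty}\,\Delta(y;a_1a_2,b_1b_2,a_1\beta_2).
\tag{2.8}
\]
Replace $a_i,b_i,\beta_1,\beta_2$ by $a_iq^{j_i},b_iq^{k_i},\beta_1q^{k_2},\beta_2q^{-j_1}$. This preserves the relation $\beta_1=a_1b_2\beta_2$ and the value of $a_1\beta_2$. Now use $\vartheta(zq^n)=(-z)^{-n}q^{-\binom n2}\vartheta(z)$ and $\binom{-j_1}2+\binom{k_2}2-\binom{k_2-j_1}2=j_1k_2$. It follows that inserting
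\[
(a_1z_1)_{j_1}(a_2z_2)_{j_2}(b_1/z_1)_{k_1}(b_2/z_2)_{k_2}(z_2/b_2)^{j_1}(a_1z_1)^{-k_2}
\tag{2.9}
\]
in the integrand multiplies the right side of (2.8) by
\[
q^{j_1k_2}\,\frac{(\al_1)_{j_1+k_1}(\al_2)_{j_2+k_2}}{(\al_1\al_2)_{j_1+j_2+k_1+k_2}}\,(a_1a_2y)_{j_1+j_2}(b_1b_2/y)_{k_1+k_2}.
\tag{2.10}
\]
The other factors of $\rho u_\j v_\k$ involve $z_1,z_2$ only through $y$. We are left with the integrand for an arm of length $r-1$, whose first entries are $y$, $a_1a_2$, $b_1b_2$, $a_1\beta_2$, $j_1+j_2$ and $k_1+k_2$. By induction (2.6) holds with
\[
\kappa=\frac{(AB)_\infty\prod_{i=2}^r\vartheta(b_i\beta_i)}{(q)_\infty^{r-1}\prod_{i=1}^r(\al_i)_\infty}.
\]
The second half of (2.7) follows from the telescoping sum
\[
1-Bq^K/Z=\sum_i(1-b_iq^{k_i}/z_i)\prod_{h<i}(b_hq^{k_h}/z_h),
\]
and the first half from the same sum for $1-Aq^JZ$ taken in the opposite order.

Next suppose that an arm has both properties, and prolong it. Let $a=Aq^J$ and $b=Bq^K$. By (2.1),
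\[
\begin{aligned}
&\cA_Z^{a,b,\tau Y,\tau/Y}\big[\pi_s(a;\tau^2q^s)\,\pi_l(b;q)\big]\\
&\quad=(a\tau Y^\pm)_s(b\tau Y^\pm)_l\sum_{m,n}\frac{(q^{-s})_m(q^{-l})_n(ab)_{m+n}}{(q)_m(q)_n(ab\tau^2)_{m+n}}(\tau^2q^s)^mq^n\\
&\quad=(a\tau Y^\pm)_s(b\tau Y^\pm)_l\,\frac{(\tau^2)_{s+l}\,(ab)^l}{(ab\tau^2)_{s+l}}.
\end{aligned}
\tag{2.11}
\]
Here the $n$-sum is done by the $q$-Vandermonde formula [4, (II.6)], which gives $(\tau^2)_l(abq^m)^l/(ab\tau^2q^m)_l$, and the $m$-sum is then done by [4, (II.7)]. Integrate first by (2.6), and then over $Z$ by (1.2), (2.1) and (2.11). Since $(ab)^l(ABq^K)^{-l}=q^{Jl}$, the result is (2.6) for the prolonged arm, with $\kappa$ multiplied by $2(AB\tau^2)_\infty/(q,AB,\tau^2)_\infty$.

Property (2.7) for the prolonged arm follows from (2.7) for the old arm and
\[
\begin{aligned}
(a\tau q^sY^\pm)_1\pi_s(a;\xi)&=\pi_{s+1}(a;q\xi)+\xi\,(aZ^\pm)_1\pi_s(aq;\xi)\\
&=\pi_{s+1}(a;\xi)+\xi q^{-s-1}(aZ^\pm)_1\pi_s(aq;\xi).
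\end{aligned}
\]
On comparing coefficients in (1.12), these are the two $q$-Pascal rules. The first is used for $u$, with $\xi=\tau^2q^s$, and the second for $v$, with $\xi=q$.

The total weight of (1.13) is therefore $\kappa\kappa'$ times (2.3) when $r'\ge1$, and $\kappa$ times (1.2) with parameters $A,B,c,d$ when $r'=0$. Combining (2.6) for both arms with (2.4), we obtain
\[
\la u_\j v_\k\,u'_{\j'}v'_{\k'}\,f\ra=g_{\j,\k}\,g'_{\j',\k'}\,\Gamma_{J,K,J',K'}\,\cL^{Aq^J,Bq^K;A'q^{J'},B'q^{K'}}f
\tag{2.12}
\]
for every polynomial $f$ in $Z+1/Z$ and $Z'+1/Z'$. The proof of (1.19) and (1.20) will use nothing about the arms except (2.7) and (2.12).

\section{Computation of the mean of $R_{m,m'}$}

Applying (2.1) to (1.1), with $b$ as the first parameter, gives
\[
\cA_z^{a,b,c,d}p_m(z;b,e,c,d)=b^{-m}(be,bc,bd)_m\;{}_3\phi_2\left[\begin{matrix}q^{-m},\,becdq^{m-1},\,ab\\ be,\,abcd\end{matrix};q\right].
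\]
By the $q$-Saalsch\"utz formula [4, (II.12)] this becomes
\[
\cA_z^{a,b,c,d}\,\hat p_m(z;b,e;c,d)=\frac{a^m(e/a,bc,bd)_m}{(q,be,abcd)_m}.
\tag{3.1}
\]
Summing over $i'$ in (1.17) by (1.3), we get
\[
R_{m,m'}=\sum_{i=0}^m\frac{(bZ,eZ)_i}{(q,be)_i}\,\frac{(tZ'^\pm/Z)_{m-i}}{(q,t^2)_{m-i}}\,Z^{m-2i}\,
\hat p_{m'}(Z';b',e';tZ,tq^{m-i}/Z).
\tag{3.2}
\]
Hence $R_{m,m'}$ is invariant under $Z'\to1/Z'$. As (1.17) is symmetric in the primed and unprimed letters, it is also invariant under $Z\to1/Z$. Every monomial $Z^sZ'^{s'}$ in (1.17) has $s+s'\le m+m'$. Therefore $R_{m,m'}$ is a polynomial of total degree at most $m+m'$ in $Z+1/Z$ and $Z'+1/Z'$.

We now apply $\cL^{a,b;a',b'}$ to (3.2). With $l=m-i$, (2.1) and (3.1) give
\[
\begin{aligned}
&\cA_{Z'}^{a',b',tZ,t/Z}\big[(tZ'^\pm/Z)_l\,\hat p_{m'}(Z';b',e';tZ,tq^l/Z)\big]\\
&\quad=\frac{(a't/Z,b't/Z,t^2)_l}{(a'b't^2)_l}\cdot\frac{a'^{m'}(e'/a',b'tZ,b'tq^l/Z)_{m'}}{(q,b'e',a'b't^2q^l)_{m'}}\\
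&\quad=\frac{a'^{m'}(e'/a',b'tZ^\pm)_{m'}}{(q,b'e',a'b't^2)_{m'}}\cdot\frac{(a't/Z,b'tq^{m'}/Z,t^2)_l}{(a'b't^2q^{m'})_l}.
\end{aligned}
\]
The first fraction in the last line does not depend on $i$. By (1.3), the remaining sum over $i$ is $\hat p_m(Z;b,e;a't,b'tq^{m'})$. In the outer functional $\cA_Z^{a,b,a't,b't}$ we absorb the factor $(b'tZ^\pm)_{m'}$ by (2.1) and use (3.1) once more. The result is
\[
\cL^{a,b;a',b'}R_{m,m'}(b,e;b',e')=\frac{a^m(e/a)_m}{(q,be)_m}\,\frac{a'^{m'}(e'/a')_{m'}}{(q,b'e')_{m'}}\,
\frac{(ba't)_m(ab't)_{m'}(bb't)_{m+m'}}{(aba'b't^2)_{m+m'}}.
\tag{3.3}
\]
Both sides are rational in the parameters and are regular at $be=q^{-m}$, $b'e'=q^{-m'}$, which is the case needed in (1.18).

\section{Biorthogonality}

Let $\cU_L$ be the span of the products $u_\j u'_{\j'}$ with $J+J'\le L$, and define $\cV_L$ in the same way from $v$ and $v'$. Clearly $P_{\n,\n'}\in\cU_L$. The factor $R$ in (1.18) is a linear combination of the products $(Bq^KZ^\pm)_i(B'q^{K'}Z'^\pm)_{i'}$ with $i+i'\le L-K-K'$. Hence $Q_{\n,\n'}\in\cV_L$, by (2.7).

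We shall use the $q$-Euler transformation [4, (III.3)] in telescoped form. If $\xi_{i+1}=\xi_ie_if_i/\al_i$, then, as power series in $\xi_1$,
\[
\prod_{i=1}^r{}_2\phi_1(e_i,f_i;\al_i;\xi_i)=\frac{(\xi_{r+1})_\infty}{(\xi_1)_\infty}\prod_{i=1}^r{}_2\phi_1(\al_i/e_i,\al_i/f_i;\al_i;\xi_{i+1}).
\tag{4.1}
\]
This is an elementary relative of Kajihara's multiple Euler transformation [10].

Fix $\n,\k$, and let $C_J$ be the sum of $\varphi_{\n,\j}g_{\j,\k}$ over all $\j$ with sum $J$. By (4.1), with the subscripts in reverse order,
\[
\begin{aligned}
\sum_JC_J\xi^J&=\prod_i(\al_i)_{k_i}\,{}_2\phi_1(q^{-n_i},\al_iq^{k_i};\al_i;\xi q^{K_{>i}-N_{>i}})\\
&=\frac{(\xi q^{K-N})_\infty}{(\xi)_\infty}\prod_i(\al_i)_{k_i}\,{}_2\phi_1(\al_iq^{n_i},q^{-k_i};\al_i;\xi q^{K_{\ge i}-N_{\ge i}}).
\end{aligned}
\]
The last product is a polynomial. So, if $D=N-K>0$, the sum vanishes at $\xi=q,\dots,q^D$. In other words,
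\[
\sum_JC_Jq^Jf(q^J)=0\quad\text{for every polynomial $f$ of degree less than $D$.}
\tag{4.2}
\]
The same holds in the second arm with $D'=N'-K'$.

We claim that
\[
\la P_{\n,\n'}\,f\ra=0\quad\text{for all } f\in\cV_{L-1}.
\tag{4.3}
\]
Take $f=v_\k v'_{\k'}$ with $D+D'\ge1$, and put $x=AB'tq^{J+K'}$, $y=BA'tq^{J'+K}$. Then $xy=\sigma q^{J+K+J'+K'}$, and (1.15) and (2.12) give
\[
\la P_{\n,\n'}v_\k v'_{\k'}\ra=\frac{(BB't)_{K+K'}(BA't)_N(AB't)_{N'}}{(\sigma)_{L-1}}
\sum_{J,J'}C_JC'_{J'}\,q^{J+J'}\frac{(xy)_{D+D'-1}}{(x)_{D'}(y)_D}.
\tag{4.4}
\]
If $D'\le0$, then $D\ge1$ and $1/(x)_{D'}=(xq^{D'})_{-D'}$. The last fraction is then a polynomial of degree at most $D-1$ in $x$, so the sum over $J$ vanishes by (4.2). The case $D\le0$ is symmetric.

If $D,D'\ge1$, divide $(xy)_{D+D'-1}$ by $(x)_{D'}$ as polynomials in $x$. The quotient $U$ has degree less than $D$ in $x$. The remainder has degree less than $D'$ in $x$ and less than $D+D'$ in $y$. It vanishes at all points $(q^{-i},q^{-l})$ with $0\le i<D'$ and $0\le l<D$, because $i+l\le D+D'-2$. Hence it vanishes identically in $x$ at each zero of $(y)_D$, and so it equals $(y)_DV$ with $V$ of degree less than $D'$ in $y$. Thus
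\[
\frac{(xy)_{D+D'-1}}{(x)_{D'}(y)_D}=\frac{U(x,y)}{(y)_D}+\frac{V(x,y)}{(x)_{D'}}.
\]
By (4.2) the first term contributes zero on summing over $J$, and the second on summing over $J'$. This proves (4.3).

We turn to $\la u_\j u'_{\j'}Q_{\n,\n'}\ra$. Apply (2.12) to each term of (1.18), and use (3.3) with $a=Aq^J$, $b=Bq^K$, $e=q^{-N}/B$, $m=N-K$, and the corresponding primed values. The last fraction in (3.3) converts $\Gamma_{J,K,J',K'}$ into $\Gamma_{J,N,J',N'}$, which is independent of $\k$ and $\k'$. The two arms therefore separate:
\[
\la u_\j u'_{\j'}Q_{\n,\n'}\ra=\Gamma_{J,N,J',N'}\,\chi_{\j,\n}\,\chi'_{\j',\n'},
\tag{4.5}
\]
where
\[
\begin{aligned}
\chi_{\j,\n}&=\sum_{K\le N}\lambda_{\n,\k}\,g_{\j,\k}\,\frac{(Aq^J)^m(q^{-N-J}/AB)_m}{(q,q^{-m})_m}\\
&=(-B)^{-N}q^{-\binom N2}\sum_{K\le N}\psi_{\n,\k}\,g_{\j,\k}\,\frac{(q^{-N-J}/AB)_m}{(q)_m}(ABq^{N+J})^m.
\end{aligned}
\]
In the second line we used $(q^{-m})_m=(-1)^mq^{-\binom{m+1}2}(q)_m$. By the $q$-binomial theorem the last sum is the coefficient of $\xi^N$ in
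\[
\frac{(\xi)_\infty}{(ABq^{N+J}\xi)_\infty}\sum_\k\psi_{\n,\k}\,g_{\j,\k}\,\xi^K.
\tag{4.6}
\]
Put $\xi_i=\xi\prod_{h<i}\al_hq^{n_h+j_h}$, so that $\xi_{r+1}=ABq^{N+J}\xi$. The sum in (4.6) is $\prod_i(\al_i)_{j_i}\,{}_2\phi_1(\al_iq^{n_i},\al_iq^{j_i};\al_i;\xi_i)$. So, by (4.1), the whole of (4.6) equals
\[
\prod_i(\al_i)_{j_i}\,{}_2\phi_1(q^{-n_i},q^{-j_i};\al_i;\xi_{i+1}).
\]
The $i$th factor has degree at most $n_i$, so only the top term of each factor contributes to $\xi^N$. Hence
\[
\chi_{\j,\n}=(-B)^{-N}q^{-\binom N2}\prod_i\frac{(\al_i)_{j_i}(q^{-n_i},q^{-j_i})_{n_i}}{(q,\al_i)_{n_i}}\prod_{h\le i}(\al_hq^{n_h+j_h})^{n_i},
\tag{4.7}
\]
which is zero unless $j_i\ge n_i$ for every $i$.

Now suppose that $\la P_{\n,\n'}Q_{\m,\m'}\ra\ne0$. The sum (1.15) is over $j_i\le n_i$ and $j'_i\le n'_i$, so (4.5) and (4.7) force $m_i\le n_i$ and $m'_i\le n'_i$ for all $i$. On the other hand $Q_{\m,\m'}\in\cV_{M+M'}$, so (4.3) forces $M+M'\ge N+N'$. Therefore $(\m,\m')=(\n,\n')$. In that case only the term $\j=\n$, $\j'=\n'$ of (1.15) contributes. From (1.14) and (4.7), using $N^2=\sum_in_i^2+2\sum_{h<i}n_hn_i$, we find $q^N\varphi_{\n,\n}\chi_{\n,\n}=\eta_\n$. Thus
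\[
\la P_{\n,\n'}Q_{\n,\n'}\ra=\frac{(\sigma q^{L-1})_L\,\Gamma_{N,N,N',N'}}{(AA't)_L(AB'tq^{N'})_N(BA'tq^N)_{N'}}\,\eta_\n\eta'_{\n'},
\]
which is (1.21).

Reversing the order of the subscripts turns $g_{\j,\k}$ into $g_{\k,\j}$. Hence (2.7) and (2.12) are invariant under the bar operation, and every statement above has a barred counterpart. This completes the proof of (1.19). We also see that $P_{\n,\n'}$ and $\bar Q_{\n,\n'}$ lie in $\cU_L$ and are orthogonal to $\cV_{L-1}$, while $\bar P_{\n,\n'}$ and $Q_{\n,\n'}$ lie in $\cV_L$ and are orthogonal to $\cU_{L-1}$. This proves (1.20).

Since the norms do not vanish, the $P$'s and the $Q$'s of degree at most $L$ are bases of $\cU_L$ and $\cV_L$, respectively. Up to normalization, the $Q$'s are therefore the only family in the span of the $v_\k v'_{\k'}$ that is dual to the $P$'s. If both arms are prolongations of arms of length 1, then (1.10)--(1.12) show that $\cU_L$ and $\cV_L$ consist of polynomials of total degree at most $L$ in the $p$ cosine variables. Both spaces have dimension $\binom{L+p}p$, so they contain all such polynomials. This justifies the statement about dual bases in the introduction.

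\section{Transformation of $Q_{\n,\n'}$}

Substitute (1.17) in (1.18), and put $J=K+i$, $m=N-K$ and $\zeta=q^{-N}Z/B$. Since
\[
\frac{(-B)^{-K}q^{-\binom K2}(q)_m}{(q^{-m})_i(q)_{m-i}}=(-1)^Jq^{NJ-\binom J2}(Bq^N)^{-K},
\]
we obtain
\[
Q_{\n,\n'}=\sum_{J=0}^N\sum_{J'=0}^{N'}(-Z)^{-J}(-Z')^{-J'}q^{NJ+N'J'-\binom J2-\binom{J'}2}\,S_{N-J,N'-J'}\,\Omega_J\Omega'_{J'},
\tag{5.1}
\]
where
\[
\Omega_J=\sum_{K\le J}\frac{(Bq^KZ,\zeta)_{J-K}}{(q)_{J-K}}\,\zeta^K\psi_{\n,\k}\,v_\k.
\]
For an Askey--Roy arm, (1.10) shows that $\Omega_J/(BZ)_J$ is the coefficient of $\xi^J$ in
\[
\frac{(\zeta\xi)_\infty}{(\xi)_\infty}\prod_i{}_2\phi_1(\al_iq^{n_i},b_i/z_i;\al_i;\xi_i),\qquad \xi_i=\xi\prod_{h\ge i}\frac{z_hq^{-n_h}}{b_h}.
\]
Here $\xi_1=\zeta\xi$ and $\xi_{r+1}=\xi$. By (4.1) this expression equals
\[
\prod_i{}_2\phi_1(q^{-n_i},a_iz_i;\al_i;\xi_{i+1})=\sum_\j\omega_{\n,\j}\,\xi^J.
\]
Hence $\Omega_J$ is $(BZ)_J$ times the sum of $\omega_{\n,\j}$ over all $\j$ with sum $J$. Applying
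\[
(a)_{n-k}=\frac{(a)_n}{(q^{1-n}/a)_k}\Big(-\frac qa\Big)^kq^{\binom k2-nk}
\tag{5.2}
\]
to the four factorials in $S_{N-J,N'-J'}$ now turns (5.1) into (1.22).

For these arms the substitution $z_i\to1/z_i$, $a_i\leftrightarrow b_i$, with the subscripts reversed, interchanges $u$ and $v$ and inverts the ends. Since $R$ is invariant under these inversions, the two descriptions of the bar operation agree. For prolonged arms we have not found a similar reduction, and (1.18) is the formula we have for $Q$.

\section{Proof of (1.25)}

Property (2.7) is an identity between Laurent polynomials, so it remains true on the lattice. It is therefore enough to prove (2.12) with $\la\cdot\ra$ interpreted as the weighted sum in (1.25). Section 4 then applies unchanged, because $(AA't)_L\ne0$ for $L\le T$.

First we recall why the $q$-Racah weight represents $\cA$: if $ac=q^{-n}$, then
\[
\sum_{x=0}^n\varrho(x;a,b,c,d)\,f(q^{-x}/a)=\cA_z^{a,b,c,d}f.
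\tag{6.1}
\]
It suffices to take $f=(bz^\pm)_k$. At $z=q^{-x}/a$ this equals
\[
(ab,b/a)_k\,\frac{(abq^k,aq/b)_x}{(ab,aq^{1-k}/b)_x}\,q^{-kx},
\]
so its effect in (1.24) is to replace $b$ by $bq^k$ in the factors that depend on $x$. The ${}_6\phi_5$ summation [4, (II.21)] then gives
\[
(ab,b/a)_k\,\frac{(aq/b,q^{1-k}/bd)_n}{(q/bd,aq^{1-k}/b)_n}=\frac{(ab,bc,bd)_k}{(abcd)_k},
\]
in agreement with (2.1).

Next we prove the discrete form of (2.6), namely
\[
\sum_{x_1+\dots+x_r=X}\mu(\x)\,u_\j v_\k=\frac{g_{\j,\k}}{(AB)_{J+K}}(AZ^\pm)_J(BZ^\pm)_K,\qquad Z=q^{-X}/A.
\tag{6.2}
\]
For an Askey--Roy arm the place of (2.8) is taken by
\[
\sum_{x_1+x_2=n}\frac{(\al_1)_{x_1}(\al_2)_{x_2}}{(q)_{x_1}(q)_{x_2}}\,\al_2^{x_1}=\frac{(\al_1\al_2)_n}{(q)_n},
\tag{6.3}
\]
a consequence of the $q$-binomial theorem. On the lattice the factor (2.9) is
\[
(q^{-x_1})_{j_1}(q^{-x_2})_{j_2}(\al_1q^{x_1})_{k_1}(\al_2q^{x_2})_{k_2}(q^{-x_2}/\al_2)^{j_1}q^{x_1k_2}.
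\]
Insert it in (6.3), shift $x_i$ by $j_i$, and apply (6.3) with $\al_iq^{j_i+k_i}$ in place of $\al_i$. With $I=j_1+j_2$, the sum is zero if $n<I$ and otherwise equals
\[
(-1)^Iq^{\binom I2-nI+j_1k_2}(\al_1)_{j_1+k_1}(\al_2)_{j_2+k_2}\,\frac{(\al_1\al_2q^{I+k_1+k_2})_{n-I}}{(q)_{n-I}}.
\]
In both cases this is the right side of (6.3) multiplied by (2.10) at $y=q^{-n}/a_1a_2$. The induction of section 2 now gives (6.2). For a prolonged arm, sum first over the old variables with $X$ fixed. By (6.1) the remaining sum over $X$ is the functional $\cA_Z^{A,B,\tau Y,\tau/Y}$, and (6.2) follows from (2.1) and (2.11) as before.

Finally, let $Z=q^{-X}/A$ and $Z'=q^{-X'}/A'$, so that $A't/Z=q^{X-T}$. Using (5.2) and $(aq^X)_{T-X}=(a)_T/(a)_X$ in (1.24), we find that (1.9) factors as
\[
w_T(X,X')=\varrho(X;A,B,A't,B't)\,\varrho(X';A',B',t/Z,tZ).
\]
By (6.1) and (2.2), summation against $w_T$ over $X+X'\le T$ is therefore the functional $\cL^{A,B;A',B'}$. Together with (6.2) and (2.4) this gives (2.12), and so (1.25) and its three companion relations are proved.

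The number of pairs $(\n,\n')$ with $N+N'\le T$ equals the number of points of the simplex. Hence each of the four families is a basis for all functions on the simplex, and (1.25) also yields the dual relation
\[
\sum_{N+N'\le T}\frac{P_{\n,\n'}(\x,\x')\,Q_{\n,\n'}({\bf y},{\bf y}')}{\nu_{\n,\n'}}
=\frac{\delta_{\x,{\bf y}}\,\delta_{\x',{\bf y}'}}{w_T(X,X')\,\mu(\x)\mu'(\x')}.
\]

\end{document}
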